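# Four-quark operators in gluon fusion top-pair production: spin density matrix and QCD threshold corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-quark operators of the Standard Model Effective Field Theory first contribute to $gg\to t\bar t$ at one loop, and existing predictions stop at this order. We derive all next-to-leading order QCD corrections to their interference with the Standard Model that are singular in the soft limit or at threshold. The threshold terms are summed to all orders with next-to-leading logarithmic accuracy. They include a logarithm of the top velocity that is missed by rescaling the Standard Model result. As input we obtain the one-loop helicity amplitudes and the full spin density matrix in closed form, for arbitrary flavor structure, CP phases and quark masses. For massless light quarks the amplitudes depend on exactly eight combinations of four-quark coefficients, besides an effective dipole. The unpolarized cross section resolves five, spin observables two more, and the QCD corrections the last.

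## 1 Introduction

Contact interactions of third-generation quarks are among the least constrained parts of the Standard Model Effective Field Theory (SMEFT). Top-pair production is sensitive to them through loops. For gluon fusion, Müller [1] computed the unpolarized one-loop interference of eleven third-generation operators of the Warsaw basis [2] with the Standard Model (SM). He proposed the SM K-factor as an estimate of the QCD corrections and left their calculation open.

The one-loop contributions are also available in automated form [3]. They were derived analytically for five operators in [4] and enter the recent analyses [5,6]. Higher QCD orders are known for operators that contribute at tree level [7,8], and the spin effects of those operators have been studied extensively [9–12]. For the loop-induced four-quark contribution to gluon fusion we know of no calculation of QCD corrections and no analytic spin density matrix. This paper provides the spin density matrix and the enhanced parts of the QCD corrections. It is not a complete next-to-leading order (NLO) calculation, since the non-singular terms remain unknown.

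Several of our tools come from earlier work. Soft and Coulomb gluons were factorized in [13,14]. A contact potential was inserted into the Coulomb Green function in [15] to describe Higgs exchange in $e^+e^-\to t\bar t$. The threshold logarithm of a color-singlet top loop is known from pseudoscalar Higgs decay [16]. The effect of contact interactions on the toponium binding energy was estimated in [17], and the chromoelectric dipole near threshold was treated in [18].

Section 2 fixes the notation and gives the SM amplitude. Section 3 derives the one-loop amplitudes and the spin density matrix. The QCD corrections follow in section 4, and section 5 illustrates their size. An appendix compares our cross sections with those of [1].

## 2 Overview and Standard Model result

We consider $g(k_1,A)\,g(k_2,B)\to t(p_1)\,\bar t(p_2)$ in the center-of-mass frame, with $k_1$ along the 3-axis. We write
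$$m=m_t,\quad E=\tfrac12\sqrt s,\quad \gamma_t=E/m,\quad \beta=\sqrt{1-\gamma_t^{-2}},\quad z=\cos\theta,\quad y=\sin\theta,\quad D=1-\beta^2z^2 .$$
The top moves along $\hat k$, the beam direction is $z\hat k+y\hat r$, and $\hat n=\hat k\times\hat r$. The three color structures are
$$\mathsf t_1=\tfrac16\delta^{AB},\qquad \mathsf t_8=\tfrac12d^{ABC}T^C,\qquad \mathsf t_f=\tfrac12[T^A,T^B].\tag{1}$$
They are orthogonal, with squared norms $n_1=2/3$, $n_8=5/3$ and $n_f=3$. We set $\mathsf t_s=\mathsf t_1+\mathsf t_8=\frac12\{T^A,T^B\}$.

Bilinears are reduced to $2\times2$ matrices by $\bar u\Gamma v=2E\,\xi^\dagger[\Gamma]\eta$. In the Dirac representation, with $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$ and $\boldsymbol\Sigma=\gamma_5\boldsymbol\alpha$,
$$\begin{aligned}
&[1]=-\beta\sigma_k, &&[\gamma_5]=1, &&[\gamma^0]=0, &&[\gamma^0\gamma_5]=1/\gamma_t,\\
&[\boldsymbol\gamma]=\boldsymbol\sigma_\perp+\hat k\sigma_k/\gamma_t,\quad &&[\boldsymbol\gamma\gamma_5]=i\beta\,\boldsymbol\sigma\times\hat k,\quad &&[\boldsymbol\alpha]=\boldsymbol\sigma_\perp/\gamma_t+\hat k\sigma_k,\quad &&[\boldsymbol\Sigma]=-\beta\hat k,
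\end{aligned}\tag{2}$$
where $\perp$ refers to $\hat k$. All amplitudes below stand between $\xi^\dagger$ and $\eta$.

We only need equal gluon helicities $\lambda=\pm1$, with $\boldsymbol\epsilon_1=\boldsymbol\epsilon_2^*=(1,i\lambda,0)/\sqrt2$. The SM amplitude equals $\mathsf t_s+\beta z\,\mathsf t_f$ times the abelian amplitude [19], which is
$$\frac{g_s^2}{2E^2}\,\bar u\left(\frac{N_1}{1-\beta z}+\frac{N_2}{1+\beta z}\right)v,\qquad N_1=(2\epsilon_1\!\cdot p_1-\not\!\epsilon_1\!\not\!k_1)\not\!\epsilon_2 .$$
Here $N_2$ follows by exchanging the gluons. Between the spinors, (2) gives $N_1-N_2=2E\gamma^3$ and $N_1+N_2=2E(\beta\hat k\cdot\boldsymbol\gamma-\beta z\gamma^3+\lambda\gamma^0\gamma_5)$. Hence
$$\mathcal M_0=\frac{8\pi\alpha_s}{\gamma_tD}\,(\mathsf t_s+\beta z\,\mathsf t_f)(\lambda+\beta\sigma_k).\tag{3}$$

## 3 SMEFT calculation

### 3.1 Relevant operators

We keep single insertions of dimension-six operators and neglect electroweak and Yukawa corrections. For weakly coupled new physics, operators with gluon field strengths carry a loop factor [20]. Their known tree amplitudes are then of the same order as the four-quark loops [1] and can be added to our results.

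A four-quark vertex contributes when two of its legs are closed into a loop of some flavor $q$. After Fierz transformations, the sum of all contractions is
$$\begin{aligned}
\Lambda^2\mathcal L=\sum_q\sum_{I=1,8}\Big\{&\sum_{\chi,\chi'=L,R}d_{\chi\chi'}\,(\bar t\gamma_\mu P_\chi t)\langle\bar q\gamma^\mu P_{\chi'}q\rangle_I\\
&+\Big[(\bar tP_Rt)\big(e_{RL}\langle\bar qP_Lq\rangle_I+e_{RR}\langle\bar qP_Rq\rangle_I\big)+e_T(\bar t\sigma_{\mu\nu}P_Rt)\langle\bar q\sigma^{\mu\nu}P_Rq\rangle_I+\text{h.c.}\Big]\Big\}.
\end{aligned}\tag{4}$$
Here $\langle\bar q\Gamma q\rangle$ is the closed loop in the gluon field. It is a color matrix standing between $\bar t$ and $t$, and $I$ selects its singlet or octet part. The coefficients depend on $q$ and $I$.

A color-singlet operator turns the color matrix $X$ of the loop into $\operatorname{tr}X$ for a direct contraction and into $X$ for an exchange contraction. An octet operator gives $T^C\operatorname{tr}(T^CX)$ and $T^CXT^C$. The weights for $I=(1,8)$ are therefore
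$$\operatorname{dir}[C]=\big(3C^{(1)},\ \tfrac12C^{(8)}\big),\qquad \operatorname{ex}[C]=\big(C^{(1)}+\tfrac43C^{(8)},\ C^{(1)}-\tfrac16C^{(8)}\big).$$
The operators $Q_{(qq)}^{(1,3)}$ and $Q_{(uu)}$ count as color singlets.

The Fierz factor is $+1$ for two currents of equal chirality and $-2$ for opposite chirality. For $P_R\otimes P_R$ it is $-\frac12$ for the scalar and $-\frac18$ for the tensor structure. This gives Table 1.

| | $q=u,c,t$ | $q=d,s,b$ |
|---|---|---|
| $d_{LL}$ | $2\operatorname{dir}[C_+^{33qq}]+2\operatorname{ex}[C_+^{3qq3}]$ | $2\operatorname{dir}[C_-^{33qq}]+4\operatorname{ex}[C_{(qq)}^{(3)\,3qq3}]$ |
| $d_{RR}$ | $2\operatorname{dir}[C_{(uu)}^{33qq}]+2\operatorname{ex}[C_{(uu)}^{3qq3}]$ | $\operatorname{dir}[C_{(ud)}^{33qq}]$ |
| $d_{LR}$ | $\operatorname{dir}[C_{(qu)}^{33qq}]$ | $\operatorname{dir}[C_{(qd)}^{33qq}]$ |
| $d_{RL}$ | $\operatorname{dir}[C_{(qu)}^{qq33}]$ | $\operatorname{dir}[C_{(qu)}^{qq33}]$ |
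| $e_{RL}$ | $-2\operatorname{ex}[C_{(qu)}^{3qq3}]$ | $0$ |
| $e_{RR}$ | $0$ | $\operatorname{dir}[C_{(quqd)}^{33qq}]+\frac12\operatorname{ex}[C_{(quqd)}^{q33q}]$ |
| $e_T$ | $0$ | $\frac18\operatorname{ex}[C_{(quqd)}^{q33q}]$ |

*Table 1: Coefficients in (4), with $C_\pm=C_{(qq)}^{(1)}\pm C_{(qq)}^{(3)}$. The index 3 denotes the top and $q$ a mass eigenstate, so a down-type doublet index includes the CKM rotation. For identical currents we take $C^{prst}=C^{stpr}$.*

The $d_{\chi\chi'}$ are real. We will need the combinations
$$\begin{aligned}
c^A_{q,I}&=\tfrac14(d_{RR}+d_{LL}-d_{LR}-d_{RL})_I, &\qquad \kappa^\pm_{q,I}&=\tfrac12(e_{RL}\pm e_{RR})_I,\qquad \tau_q=2(e_T)_8,\\
c^V_q&=\tfrac14(d_{RR}+d_{LL}+d_{LR}+d_{RL})_8, & c^{AV}_q&=\tfrac14(d_{RR}+d_{RL}-d_{LR}-d_{LL})_8 .
\end{aligned}\tag{5}$$

### 3.2 Treatment of $\gamma_5$ and renormalization

We evaluate (4) on a solution of the Yang–Mills equations, to first order in each incoming wave. This includes the diagram with an $s$-channel gluon.

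In a regularization that respects QCD gauge invariance, the divergences of the loop are local covariant expressions of dimension three. The candidates are $m_q^3$, $m_qG_{\mu\nu}$ and $D_\rho G_{\mu\nu}$. A change of the $\gamma_5$ prescription, of the evanescent operators or of the Fierz ordering multiplies these poles by $\mathcal O(d-4)$. It can therefore only generate terms of the same three types.

The first type is removed by on-shell mass renormalization. The third is contracted with Dirac matrices and reduces by the Bianchi identity to $D^\mu G_{\mu\nu}=0$. The second has the form of the dipole operator $Q_{(uG)}$.

We define $\bar C_{(uG)}$ as the coefficient for which the tree vertex of $Q_{(uG)}$ reproduces the whole $\mathcal O(1/\Lambda^2)$ coupling of the top to one on-shell gluon. It absorbs all scheme dependence, as is familiar from $b\to s\gamma$ and Higgs production [21,22]. After this subtraction $\langle\bar q\Gamma q\rangle$ is finite and has no terms with fewer than two gluons. We call the resulting scheme-independent amplitude $\mathcal M_1$.

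### 3.3 Loop functions and helicity amplitudes

A local bilinear without derivatives carries at most spin one. Opposite gluon helicities have $J_3=\pm2$, so $\mathcal M_1$ vanishes for them.

For equal helicities we reconstruct the loops from their cut. Let $a=s/4m_q^2$, $\beta_q=\sqrt{1-1/a}$ and $L=\ln\frac{1+\beta_q}{1-\beta_q}$. The cut is the product of the bilinear, the amplitude (3) for $gg\to q\bar q$, and the phase space $\beta_q/8\pi$:
$$\frac{\operatorname{Disc}\langle\bar q\Gamma q\rangle}{2i}=\alpha_sm_q\beta_q\int\frac{d\Omega}{4\pi}\,\frac{\mathsf t_s+\beta_qz\,\mathsf t_f}{1-\beta_q^2z^2}\operatorname{Tr}\Big([\bar\Gamma]^\dagger(\lambda+\beta_q\sigma_k)\Big).\tag{6}$$
Here $\bar\Gamma=\gamma^0\Gamma^\dagger\gamma^0$, and (2) is taken for the quark $q$. Only two angular averages occur. That of $1/(1-\beta_q^2z^2)$ is $L/2\beta_q$, and that of $\beta_q^2z^2/(1-\beta_q^2z^2)$ is $L/2\beta_q-1$. They give the second column of Table 2.

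| $\Gamma$ | $\operatorname{Disc}\langle\bar q\Gamma q\rangle/(2i\alpha_s)$ | $\langle\bar q\Gamma q\rangle\,\pi/(2\alpha_s)$ |
|---|---|---|
| $1$ | $-m_q\beta_q^2L\,\mathsf t_s$ | $-m_qF_S\,\mathsf t_s$ |
| $\gamma_5$ | $-\lambda m_qL\,\mathsf t_s$ | $-\lambda m_qf\,\mathsf t_s$ |
| $\gamma^0\gamma_5$ | $\lambda EL\,\mathsf t_s/a$ | $\lambda EF_A\,\mathsf t_s$ |
| $\gamma^3$ | $E(L-2\beta_q)\,\mathsf t_f/a$ | $EF_V\,\mathsf t_f$ |
| $\alpha^3,\ \lambda\Sigma^3$ | $-m_q(L-2\beta_q)\,\mathsf t_f$ | $-m_qF_T\,\mathsf t_f$ |

*Table 2: Two-gluon matrix elements after the dipole subtraction. All other components vanish.*

The cut fixes each loop uniquely. For $|s|<4m_q^2$ the loop has a convergent expansion in local covariant operators. By the field equations and the Bianchi identity, every term left after the subtraction contains at least two field strengths. The number of further derivatives is odd for vector and axial currents and even otherwise.

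After extracting $E$ or $m_q$, respectively, we thus have a function of $a$ that is analytic off the cut and vanishes at $a=0$. It is bounded at threshold and, by power counting, grows at most logarithmically. Two such functions with the same cut coincide by Liouville's theorem.

The solutions are built from
$$f=-\tfrac14(L-i\pi)^2,\qquad \mathcal B=2-\beta_q(L-i\pi).$$
These have imaginary parts $\pi L/2$ and $\pi\beta_q$ on the cut, and behave as $a$ and $2a/3$ near the origin. It follows that
$$F_A=\frac fa-1,\qquad F_S=f-F_A,\qquad F_T=f-\mathcal B,\qquad F_V=\frac{F_T}{a}-\frac13 .\tag{7}$$
The functions $F_S$ and $f$ are the usual scalar and pseudoscalar Higgs form factors.

We now insert Table 2 and (2) into (4), using $\sigma_{\mu\nu}P_{R,L}\otimes\sigma^{\mu\nu}P_{R,L}=(\alpha^i\pm\Sigma^i)\otimes(\alpha^i\pm\Sigma^i)$. The one-loop amplitude is
$$\begin{aligned}
\mathcal M_1=\frac{4\alpha_sEm}{\pi\Lambda^2}\Big\{&\sum_{I=1,8}\mathsf t_I\Big[\lambda\mathcal P_I-i\tilde{\mathcal P}_I+\beta\sigma_k(\mathcal S_I-i\lambda\tilde{\mathcal S}_I)\Big]\\
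&-\mathsf t_f\Big[\mathcal V(\gamma_ty\sigma_r+z\sigma_k)+i\mathcal W\gamma_t\beta y\sigma_n+(\mathcal T+i\lambda\tilde{\mathcal T})\Big(\frac{y\sigma_r}{\gamma_t}+z\sigma_k-\lambda\beta z\Big)\Big]\Big\}.
\end{aligned}\tag{8}$$
With $r_q=m_q/m$ and each loop function evaluated at $s/4m_q^2$,
$$\begin{aligned}
\mathcal P_I&=\sum_q\big(c^A_{q,I}F_A+r_q\operatorname{Re}\kappa^-_{q,I}\,f\big), &\qquad \tilde{\mathcal P}_I&=\sum_qr_q\operatorname{Im}\kappa^+_{q,I}\,F_S,\\
\mathcal S_I&=\sum_qr_q\operatorname{Re}\kappa^+_{q,I}\,F_S, & \tilde{\mathcal S}_I&=\sum_qr_q\operatorname{Im}\kappa^-_{q,I}\,f,\\
\mathcal T&=\sum_qr_q\operatorname{Re}\tau_q\,F_T, & \tilde{\mathcal T}&=\sum_qr_q\operatorname{Im}\tau_q\,F_T,\\
\mathcal V&=\sum_qc^V_qF_V, & \mathcal W&=\sum_qc^{AV}_qF_V .
\end{aligned}\tag{9}$$
The functions with a tilde violate CP.

### 3.4 Spin density matrix

For top and antitop spin directions $\boldsymbol s$ and $\bar{\boldsymbol s}$ we write the averaged squared amplitude as $\frac14(A+\boldsymbol B^+\!\cdot\boldsymbol s+\boldsymbol B^-\!\cdot\bar{\boldsymbol s}+C_{ij}s_i\bar s_j)$. Then $d\sigma/d\Omega=\beta A/64\pi^2s$.

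The spin projectors are $\xi\xi^\dagger=\frac12(1+\boldsymbol\sigma\cdot\boldsymbol s)$ and $\eta\eta^\dagger=\frac12(1-\boldsymbol\sigma\cdot\bar{\boldsymbol s})$. An amplitude $b_0+\boldsymbol b\cdot\boldsymbol\sigma$ therefore contributes
$$\begin{gathered}
A=2(|b_0|^2+|\boldsymbol b|^2),\qquad \boldsymbol B^\pm=\pm4\operatorname{Re}(b_0\boldsymbol b^*)+2i\,\boldsymbol b\times\boldsymbol b^*,\\
C_{ij}=2(|\boldsymbol b|^2-|b_0|^2)\delta_{ij}-4\operatorname{Re}(b_ib_j^*)+4\epsilon_{ijl}\operatorname{Im}(b_0b_l^*).
\end{gathered}$$
We linearize around the SM values $b_0=\lambda$ and $\boldsymbol b=\beta\hat k$. Contracting the braces of (8) with the color factor of (3) gives
$$\begin{aligned}
\delta b_0&=\lambda\mathcal P-i\tilde{\mathcal P}+3\beta^2z^2(\lambda\mathcal T+i\tilde{\mathcal T}), &\quad \delta b_r&=-3\beta zy\big(\gamma_t\mathcal V+(\mathcal T+i\lambda\tilde{\mathcal T})/\gamma_t\big),\\
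\delta b_k&=\beta(\mathcal S-i\lambda\tilde{\mathcal S})-3\beta z^2(\mathcal V+\mathcal T+i\lambda\tilde{\mathcal T}), & \delta b_n&=-3i\gamma_t\beta^2zy\,\mathcal W .
\end{aligned}$$
An omitted color label denotes the weighted sum, as in $\mathcal P=n_1\mathcal P_1+n_8\mathcal P_8$. We sum over $\lambda$ and divide by the 256 initial states. With $\mathcal N=\alpha_s^2m^2/(\Lambda^2D)$, the sixteen entries are
$$\begin{aligned}
\delta A=-\delta C_{kk}&=\mathcal N\operatorname{Re}\big[\mathcal P+\beta^2\mathcal S-3\beta^2z^2\mathcal V\big],\\
\delta C_{rr}=\delta C_{nn}&=\mathcal N\operatorname{Re}\big[-\mathcal P+\beta^2\mathcal S-3\beta^2z^2(\mathcal V+2\mathcal T)\big],\\
\delta C_{kr}=\delta C_{rk}&=3\mathcal N\beta^2zy\operatorname{Re}\big[\gamma_t\mathcal V+\mathcal T/\gamma_t\big],\\
\delta C_{rn}=-\delta C_{nr}&=\mathcal N\beta\operatorname{Re}\big[\tilde{\mathcal S}-\tilde{\mathcal P}+3z^2(1+\beta^2)\tilde{\mathcal T}\big],\\
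\delta C_{nk},\ \delta C_{kn}&=3\mathcal N\beta zy\big[-\gamma_t\beta^2\operatorname{Im}\mathcal W\pm\operatorname{Re}\tilde{\mathcal T}/\gamma_t\big],\\
\delta B^\pm_k&=\pm\mathcal N\beta\operatorname{Im}\big[\tilde{\mathcal P}+\tilde{\mathcal S}+3z^2\tilde{\mathcal T}/\gamma_t^2\big],\\
\delta B^\pm_r&=3\mathcal N\beta zy\big[\gamma_t\beta^2\operatorname{Re}\mathcal W\pm\operatorname{Im}\tilde{\mathcal T}/\gamma_t\big],\\
\delta B^\pm_n&=-3\mathcal N\beta^2zy\operatorname{Im}\big[\gamma_t\mathcal V+\mathcal T/\gamma_t\big].
\end{aligned}\tag{10}$$

Four-quark operators thus affect $A+C_{kk}$ and $C_{rr}-C_{nn}$ only through $\bar C_{(uG)}$. At fixed angle, $\delta B_r^\pm$ and $\delta C_{kr}$ grow like $m\sqrt s/\Lambda^2$ relative to the SM rate. The relative change of the rate itself stays of order $m^2/\Lambda^2$, up to logarithms.

### 3.5 Flat directions

From here on the five lighter quarks are massless. Their loops have $F_A=-1$ and $F_V=-1/3$, and their chirality-flipping terms vanish. A subscript $\ell$ denotes the sum over these flavors. Equation (9) reduces to
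$$\mathcal P_I=c^A_{t,I}F_A+\kappa_If-c^A_{\ell,I},\quad \mathcal S_I=\kappa_IF_S,\quad \mathcal V=c^V_tF_V-\tfrac13c^V_\ell,\quad \mathcal W=c^{AV}_tF_V-\tfrac13c^{AV}_\ell .\tag{11}$$
With all flavor indices equal to 3 and $C_\Sigma=C_{(uu)}+C_+$, the top-loop coefficients are
$$\begin{gathered}
c^A_{t,I}=\big(2C_\Sigma-\tfrac32C^{(1)}_{(qu)},\ \tfrac12C_\Sigma-\tfrac14C^{(8)}_{(qu)}\big),\qquad \kappa_I=-\operatorname{ex}[C_{(qu)}],\\
c^V_t=\tfrac12C_\Sigma+\tfrac14C^{(8)}_{(qu)},\qquad c^{AV}_t=\tfrac12(C_{(uu)}-C_+).
\end{gathered}\tag{12}$$

The amplitude depends on these four Wilson coefficients and on the four sums $c^A_{\ell,1}$, $c^A_{\ell,8}$, $c^V_\ell$, $c^{AV}_\ell$. By Table 1 the sums can be varied independently, using $C^{(1,8)}_{(ud)}$, $C^{(8)}_{(qd)}$ and $C^{(8)\,1133}_{(qu)}$. We count the observable combinations at fixed $\bar C_{(uG)}$ and fixed bosonic coefficients.

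The real parts of $1$, $F_A$, $f+\beta^2F_S$, $\beta^2z^2$ and $\beta^2z^2F_V$ are linearly independent, as their angular dependence and large-$s$ behavior show. Hence $\delta A$ determines $c^A_\ell$, $c^V_\ell$ and $(c^A_t,\kappa,c^V_t)$. The map from $(C_\Sigma,C^{(1)}_{(qu)},C^{(8)}_{(qu)})$ to this triple has determinant $-13/9$. The unpolarized cross section therefore measures exactly five combinations.

The spin entries add $c^{AV}_t$ and $c^{AV}_\ell$ and nothing else, which makes seven. The direction that remains changes $c^A_{\ell,1}$ at fixed $2c^A_{\ell,1}+5c^A_{\ell,8}$. We will see that QCD corrections resolve it.

## 4 QCD corrections

We denote by $\delta\sigma$ the partonic interference linear in the four-quark coefficients, at vanishing $\bar C_{(uG)}$ and bosonic coefficients. The coefficients are renormalized at the hard scale. Final states with additional light quarks are power suppressed in both limits considered below.

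### 4.1 Soft gluons at arbitrary invariant mass

Let $M$ be the mass of the pair and $x=M^2/s\to1$. In this subsection the quantities of sections 2 and 3 are evaluated at $M^2$. Since (3) is a product of a color and a spin factor, the spin sum leaves the interference of just two color vectors,
$$\mathsf t_1+\mathsf t_8+\beta z\,\mathsf t_f\qquad\text{and}\qquad X_1\mathsf t_1+X_8\mathsf t_8-\beta z\operatorname{Re}\mathcal V\,\mathsf t_f,\tag{13}$$
where $X_I=\operatorname{Re}(\mathcal P_I+\beta^2\mathcal S_I)$. Their product is $Z=\frac23X_1+Z_8$, with the octet part $Z_8=\frac53X_8-3\beta^2z^2\operatorname{Re}\mathcal V$.

Label the gluons by $1,2$ and the top and antitop by $3,4$. A soft gluon inserts the operator $-\frac{\alpha_s}{\pi}\frac{dx}{1-x}\sum_{i,j}\mathbf T_i\cdot\mathbf T_j\,w_{ij}$, where $w_{ij}$ is the angular average of the eikonal factor:
$$\begin{gathered}
w_{33}=w_{44}=1,\qquad w_{34}=\Phi\equiv\frac{1+\beta^2}{2\beta}\ln\frac{1+\beta}{1-\beta},\qquad w_{12}=2w_0,\\
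w_{13}=w_{24}=w_0+\ln[\gamma_t(1-\beta z)],\qquad w_{14}=w_{23}=w_0+\ln[\gamma_t(1+\beta z)].
\end{gathered}$$
Here $w_0$ is the collinearly divergent average of $1/(1-\cos\vartheta)$. By color conservation its coefficient is the same as in $gg\to h$. After $\overline{\rm MS}$ factorization it gives the same plus distributions as in that process.

The remaining operator is
$$\tfrac83(\Phi-1)+(\mathbf T_3+\mathbf T_4)^2\big[\ln(\gamma_t^2D)-\Phi\big]+\Delta\ln\frac{1+\beta z}{1-\beta z},\qquad \Delta=(\mathbf T_1-\mathbf T_2)\cdot(\mathbf T_3-\mathbf T_4).$$
The color algebra gives $\Delta\,T^AT^B=-3T^AT^B-\frac12\delta^{AB}$ and $\Delta\,T^BT^A=3T^BT^A+\frac12\delta^{AB}$. The only non-zero matrix elements of $\Delta$ are therefore $\langle\mathsf t_1|\Delta|\mathsf t_f\rangle=-4$, $\langle\mathsf t_8|\Delta|\mathsf t_f\rangle=-5$ and their transposes. Evaluating the operator between the vectors (13), we obtain
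$$\frac{d\delta\sigma}{dx\,d\Omega}=\frac{\beta\mathcal N}{64\pi^2M^2}\left\{Z\,\delta(1-x)+\frac{\alpha_s}{\pi}\left(12Z\left[\frac{\ln(1-x)}{1-x}\right]_++\Big(6Z\ln\frac{M^2}{\mu^2}+K\Big)\left[\frac1{1-x}\right]_++\dots\right)\right\},\tag{14}$$
$$K=\tfrac83(\Phi-1)Z+3\big[\ln(\gamma_t^2D)-\Phi\big]Z_8+\beta z\,(9\operatorname{Re}\mathcal V-4X_1-5X_8)\ln\frac{1+\beta z}{1-\beta z}.\tag{15}$$
The dots stand for a term proportional to $\delta(1-x)$ and for terms integrable at $x=1$. The vectors (13) also supply the hard matrix needed for the fixed-angle resummation of [23].

### 4.2 Factorization at threshold

We now let $\mathcal E=\sqrt s-2m\simeq m\beta^2$ be small and count $\alpha_s/\beta$ and $\alpha_s\ln\beta$ as order one. Next-to-leading logarithmic (NLL) accuracy means that corrections of relative order $\alpha_s$ or $\beta$ are dropped. For S-wave production the SM cross section factorizes as [13,14]
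$$\sigma=\sum_{I=1,8}H_I(\mu)\int d\omega\;2\operatorname{Im}G_I\Big(\mathcal E-\frac\omega2\Big)\,W_I(\omega,\mu).\tag{16}$$
The resummed hard and soft functions $H_I$ and $W_I$ are given in Eqs. (2.5) and (2.7) of [14]. Their evolution depends only on the color representations.

The function $G_I$ is the Green function at the origin for the potential $-\mathcal C_I\alpha_s/r$, with $\mathcal C_1=4/3$ and $\mathcal C_8=-1/6$. In the $\overline{\rm MS}$ scheme at scale $\nu$, and with $\mathcal E\to\mathcal E+i0$, it reads [14,15]
$$G_I=\frac{m^2}{4\pi}\left\{-\sqrt{-\frac{\mathcal E}{m}}+\mathcal C_I\alpha_s(\nu)\left[\frac12\ln\frac{\nu^2}{-4m\mathcal E}+\frac12-\gamma_E-\psi\Big(1-\frac{\mathcal C_I\alpha_s(\nu)}{2\sqrt{-\mathcal E/m}}\Big)\right]\right\}.\tag{17}$$

At $\beta=0$ the amplitude (3) produces only ${}^1S_0$ states, so only $\mathcal P_I$ interferes at leading power. Since $f=\pi^2/4+i\pi\beta+\mathcal O(\beta^2)$, the ${}^1S_0$ amplitude in channel $I$ is multiplied by
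$$1+\frac\varepsilon2\big(h_I+i\pi\beta\,u_I\big)+\mathcal O(\beta^2),\qquad \varepsilon=\frac{m^2}{\pi^2\Lambda^2},\tag{18}$$
where
$$u_I=c^A_{t,I}+\kappa_I,\qquad h_I=\frac{\pi^2}{4}u_I-c^A_{t,I}-c^A_{\ell,I}.\tag{19}$$

The constant $h_I$ corrects the hard function. The term linear in $\beta$ is not analytic in $\mathcal E$ and cannot be part of it. This term describes a slow top pair that is produced by QCD and rescatters through the four-top vertex.

A potential $-U_I\delta^3(\boldsymbol r)$ multiplies the amplitude by $1+U_IG_I$, and the free Green function is $im^2\beta/4\pi$. Comparison with (18) gives
$$U_I=2u_I/\Lambda^2 .\tag{20}$$
The same value follows from the tree-level $t\bar t\to t\bar t$ matrix element of (4). In a normalized ${}^1S_0$ state the bilinears $\gamma^0\gamma_5$ and $i\gamma_5$ each have squared matrix element 2, and their coefficients are $c^A_{t,I}$ and $\kappa_I$.

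The contact potential is local and conserves color. Like the Coulomb potential, it is therefore invariant under the Wilson-line redefinition that decouples soft gluons in [13]. Equation (16) continues to hold with
$$H_I\to H_I(1+\varepsilon h_I),\qquad G_I\to G_I+U_IG_I^2 .$$
The second replacement is first-order perturbation theory, as in [15]. Contact terms with derivatives are power suppressed. Hard loop corrections to $h_I$ and to the potential are of relative order $\alpha_s$. It remains to sum the logarithms between $m$ and the scale $\nu\sim\max(m\beta,m\alpha_s)$ of the Green function.

### 4.3 Resummation

The logarithm in (17) gives $U_I\operatorname{Im}G_I^2$ an explicit $\ln\nu$ derivative equal to $\varepsilon\pi\alpha_s\mathcal C_Iu_I\operatorname{Im}G_I$. The running of $h_I$ must cancel it. The running of $u_I$ is that of four-quark operators with static tops, to which two kinds of one-loop diagrams contribute.

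*Gluon exchange between the legs.* Including wave-function factors, each pair of legs contributes $-\mathbf T_i\cdot\mathbf T_j/C_F$ times the anomalous dimension of the corresponding current. This vanishes for two static legs of equal velocity, whose Coulomb exchange is already contained in $G_I$. So $u_I$ has no multiplicative renormalization.

The anomalous dimension also vanishes for a light vector current. The coefficient of a static–light current scales as $\alpha_s(\nu)^{3C_F/2\beta_0}$ for every Dirac structure [24], with $\beta_0=23/3$. For an operator with a static octet bilinear and a light octet current, the static–light color factors add up to $C_A=3$. Its coefficient therefore acquires the logarithmic derivative $-9\alpha_s/4\pi$, with no mixing between color or spin structures.

*Light-quark loops.* Suppose a color current $J^A_\mu$ couples to light quarks through $\sum_q2c_q\,J^A_\mu\,\bar q\gamma^\mu T^Aq$. Vacuum polarization then couples $J^A_\mu$ to the color current of every quark, with logarithmic derivative $\frac{2\alpha_s}{3\pi}\sum_qc_q$.

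For the static color charge, $c_q=c_q^V$. The induced coupling to the five light flavors adds $\frac{5\alpha_s}{3\pi}c^V_\ell$ to the derivative of $c^V_\ell$. The induced coupling to the static charge itself is a contact potential with color factor $2\,\mathbf T_3\cdot\mathbf T_4=-2\mathcal C_I$. Spin-dependent static bilinears couple in this way only to the spatial top current, which is suppressed by $\beta$.

Operators with four light quarks feed $c^V_\ell$ through the same loop. Define $c^V_{\ell\ell}$ as the sum of the five analogues of $c_\ell^V$ in which a light flavor replaces the external top in (4). It evolves with the known one-loop equations of the five-flavor theory [25].

Collecting these terms,
$$\frac{dh_I}{d\ln\nu}=-\pi\alpha_s\mathcal C_Iu_I,\qquad \frac{du_I}{d\ln\nu}=-\frac{2\alpha_s}{3\pi}\mathcal C_Ic^V_\ell,\qquad \frac{dc^V_\ell}{d\ln\nu}=\frac{\alpha_s}{3\pi}\Big(c^V_{\ell\ell}-\frac74c^V_\ell\Big).\tag{21}$$
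Let $\zeta=\ln[\alpha_s(\nu)/\alpha_s(m)]$, so that $d\zeta/d\ln\nu=-23\alpha_s/6\pi$. With the initial values (19) at $\nu=m$, the solution is
$$\begin{gathered}
h_I(\nu)=h_I+\frac{6\pi^2}{23}\,\mathcal C_I\,Y_I(\zeta),\qquad u_I(\nu)=Y_I'(\zeta),\qquad \Psi(\zeta)=\frac{46}{7}\big(e^{7\zeta/46}-1\big)-\zeta,\\
Y_I(\zeta)=u_I\zeta+\frac87\mathcal C_I\left[c^V_\ell\,\Psi(\zeta)-\frac2{23}\int_0^\zeta d\zeta'\,\Psi(\zeta-\zeta')\,c^V_{\ell\ell}(\zeta')\right].
\end{gathered}\tag{22}$$
The exponent $7/46$ equals $1-13C_A/6\beta_0$. This agrees with the known running of $\alpha_s$ times the Darwin coefficient in non-relativistic QCD, where the same mixing occurs [26].

Our main result is the NLL interference, valid to all orders in Coulomb exchange:
$$\boxed{\ \delta\sigma=\varepsilon\sum_{I=1,8}H_I(\mu)\int d\omega\;W_I(\omega,\mu)\;2\operatorname{Im}\left[h_I(\nu)\,G_I+\frac{2\pi^2}{m^2}\,u_I(\nu)\,G_I^2\right]_{\mathcal E-\omega/2}\ }\tag{23}$$

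### 4.4 Threshold behavior at next-to-leading order

Above threshold, (17) gives
$$\operatorname{Im}G_I=\frac{m^2}{4\pi}\Big(\beta+\frac\pi2\mathcal C_I\alpha_s+\dots\Big),\qquad \operatorname{Re}G_I=-\frac{m^2}{4\pi}\,\mathcal C_I\alpha_s\Big(\ln\frac{2m\beta}{\nu}-\frac12\Big)+\dots$$
The soft logarithms follow by integrating (14) over $x$. Near threshold $K\to-3Z_8$, and the velocity of the pair is $\sqrt{\beta^2-(1-x)}$. Relative to the lowest order, the two plus distributions integrate to $\frac12(\ln4\beta^2-2)^2+\text{const}$ and $\ln4\beta^2-2$. For $\mu=m$ we find
$$\delta\sigma=\varepsilon\,\frac{\pi\alpha_s^2\beta}{64m^2}\sum_{I=1,8}n_I\left\{h_I+\frac{\alpha_s}{\pi}\left[h_I\Big(\frac{\pi^2\mathcal C_I}{2\beta}+6\ln^28\beta^2-(24+3\delta_{I8})\ln8\beta^2\Big)-\pi^2\mathcal C_Iu_I\ln\beta+\mathcal O(1)\right]\right\}.\tag{24}$$
This contains every NLO term that is singular relative to the Born cross section as $\beta\to0$. The term proportional to $u_I$ has no counterpart in the NLO QCD correction to the SM.

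There are two checks. Setting $h_1=h_8$ and $u_I=0$ gives the SM coefficients $11\pi^2/84\beta$, $6$ and $-183/7$ [27]. For a pure pseudoscalar singlet loop, $h_1=\pi^2u_1/4$, and the new term is $-\frac83\frac{\alpha_s}{\pi}\ln\beta^2$ relative to $h_1$. This is the known singularity of the two-loop pseudoscalar Higgs form factor [16].

The Coulomb term in (24) is proportional to $16h_1-5h_8$, whereas the lowest order is proportional to $2h_1+5h_8$. It therefore resolves the last flat direction of section 3.5.

## 5 Numerical results

We evaluate the closed formulas for the five operators containing four tops. We take $m=173$ GeV, a unit CKM matrix and $\Lambda=1$ TeV, so that $\varepsilon=3.0\times10^{-3}$. For the running we use $\alpha_s(m)=0.108$ and $\alpha_s(\nu)=0.140$, which corresponds to the toponium scale $\nu\approx32$ GeV. The last column of Table 3 shows
$$\rho=\frac7{11}\,\frac{16h_1-5h_8}{2h_1+5h_8},$$
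which is the relative $1/\beta$ correction in units of its SM value.

| | $u_1$ | $u_8$ | $h_1$ | $h_8$ | $h_1(\nu)$ | $\rho$ |
|---|---|---|---|---|---|---|
| $Q_{(uu)}$ | $2$ | $1/2$ | $2.93$ | $0.73$ | $4.7$ | $2.9$ |
| $Q_{(qq)}^{(1)}$ | $2$ | $1/2$ | $1.43$ | $0.73$ | $3.2$ | $1.9$ |
| $Q_{(qq)}^{(3)}$ | $2$ | $1/2$ | $3.43$ | $-0.27$ | $5.2$ | $6.5$ |
| $Q_{(qu)}^{(1)}$ | $-5/2$ | $-1$ | $-3.92$ | $-2.47$ | $-6.1$ | $1.6$ |
| $Q_{(qu)}^{(8)}$ | $-4/3$ | $-1/12$ | $-3.29$ | $0.17$ | $-4.5$ | $5.9$ |

*Table 3: Threshold coefficients for unit Wilson coefficients.*

- The relative Coulomb correction is 1.6 to 6.5 times as large as in the SM, because these operators favor the attractive singlet channel.
- The running multiplies the singlet coefficient in the toponium region by 1.4 to 2.2, on top of the enhancement shared with the SM. Almost all of this comes from the term $u_I\zeta$ in (22).
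- The resulting values of $|\varepsilon h_1(\nu)|$ are about one to two percent. Since $\ln(m/\nu)\approx1.7$ is moderate, the omitted $\mathcal O(\alpha_s)$ constants may change them appreciably.

## 6 Conclusion and Outlook

We have extended the four-quark contribution to gluon fusion top-pair production beyond one loop. Equations (14) and (24) give its singular NLO QCD corrections in the soft and threshold limits, and (23) sums the threshold terms at NLL accuracy. Near threshold these corrections are not described by the SM K-factor, because the color composition differs and the four-top vertex also acts as a potential. At one loop, (8) and (10) give the full spin dependence for arbitrary flavor structure and CP phases.

A complete NLO prediction still requires the finite two-loop amplitude and hard real emission. A comparison with data also needs the quark-initiated channels, the top width and the convolution with parton distributions.

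## A Corrections to the SM differential cross section

For the eleven third-generation operators of [1], equation (10) gives
$$\Big(\frac{d\sigma}{d\Omega}\Big)_{Q_i}=\frac{\operatorname{Re}C_i}{\Lambda^2}\,\frac{\alpha_s^2m^2\beta}{64\pi^2sD}\operatorname{Re}\mathcal F_i .$$
We keep $m_b$, label the loop flavor by a superscript and set $\Xi^q=3\beta^2z^2F_V^q$.

| Operator | $\mathcal F_i$ |
|---|---|
| $Q^{(1)}_{(ud)},\ Q^{(1)}_{(qd)}$ | $\pm\frac12F_A^b$ |
| $Q^{(8)}_{(ud)},\ Q^{(8)}_{(qd)}$ | $\pm\frac5{24}F_A^b-\frac18\Xi^b$ |
| $Q_{(uu)}$ | $\frac{13}6F_A^t-\frac12\Xi^t$ |
| $Q^{(1)}_{(qq)}$ | $\frac{13}6F_A^t-\frac12\Xi^t+F_A^b$ |
| $Q^{(3)}_{(qq)}$ | $\frac{13}6F_A^t-\frac12\Xi^t+\frac43F_A^b-\Xi^b$ |
| $Q^{(1)}_{(qu)}$ | $-F_A^t-\frac12F_A^b-\frac73(f^t+\beta^2F_S^t)$ |
| $Q^{(8)}_{(qu)}$ | $-\frac5{12}F_A^t-\frac5{24}F_A^b-\frac{11}{18}(f^t+\beta^2F_S^t)-\frac14\Xi^t-\frac18\Xi^b$ |
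| $Q^{(1)}_{(quqd)}$ | $\frac{19}{12}r_b(\beta^2F_S^b-f^b)$ |
| $Q^{(8)}_{(quqd)}$ | $\frac{41}{72}r_b(\beta^2F_S^b-f^b)$ |

The integrals of [1] are $S_1=\operatorname{Re}f/2a$ and $S_2=\operatorname{Re}\mathcal B/4a$. Thus $2S_1-1=\operatorname{Re}F_A$ and $6S_1-12S_2-1=3\operatorname{Re}F_V$. The dipole-shaped terms of that paper correspond to
$$\bar C_{(uG)}=C_{(uG)}+\frac{g_s}{16\pi^2v}\left[\sqrt2\,m\Big(C^{(1)}_{(qu)}-\tfrac16C^{(8)}_{(qu)}\Big)+\frac{m_b}{\sqrt2}\Big(C^{(1)}_{(quqd)}-\tfrac16C^{(8)}_{(quqd)}\Big)\ln\frac{\mu^2}{m_b^2}\right],$$
where $v$ is the Higgs vacuum expectation value.

With these identifications we reproduce all eleven expressions of [1], except that the term $-\frac14\Xi^t$ for $Q^{(8)}_{(qu)}$ is absent there. This term is required. The operator contains $t_L$ and $b_L$ symmetrically, so the $b_L$ loop $-\frac18\Xi^b$ has a $t_L$ partner, and the $t_R$ loop contributes equally. We have not compared this term with the expressions of [4,6].

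The function $F_T$ drops out of the unpolarized cross section, so we check it separately. Put $\mathcal U=\frac{g_s}2\sigma^{\mu\nu}G_{\mu\nu}$. For tensor $\Gamma$, the heat-kernel expansion gives the $1/m_q$ term of $\langle\bar q\Gamma q\rangle$ as
$$-\frac1{16\pi^2m_q}\operatorname{tr}\Big[\Gamma\Big(\tfrac12\mathcal U^2+\tfrac16D_\mu D^\mu\mathcal U\Big)\Big].$$
The tensor part of $\mathcal U^2$ is $g_s^2s(\alpha^3+\lambda\Sigma^3)\mathsf t_f$. By the field equations, $D_\mu D^\mu\mathcal U$ equals $-2$ times this part. Hence $\langle\bar q\alpha^3q\rangle\to-\alpha_ss\,\mathsf t_f/(6\pi m_q)$, in agreement with Table 2 and $F_T\to a/3$.
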